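# Finite-Length Bounds for Source and Channel Coding on Markov Chains via Hölder's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi and Watanabe gave efficiently computable, asymptotically tight finite-length bounds for Markov source coding with side-information and for conditional additive channels with Markov noise. We give a short self-contained proof of these bounds and of their large deviation, moderate deviation and second order counterparts. All of the exponential converse bounds follow from splitting one sum in two and applying Hölder's inequality to each part. The argument also removes a factor 2 from the original converse.

## I. Introduction

Finite-length analysis seeks bounds on the error probability that can be evaluated at a given block length. For Markov sources and channels, such bounds were established by Hayashi and Watanabe [1]. This paper simplifies their proof. We first describe what has to be proved, and then treat each part of the argument separately.

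### A. Two requirements on finite-length bounds

The main result of [1] is a family of achievability and converse bounds with two properties.

- They are expressed through Perron–Frobenius eigenvalues and eigenvectors of matrices whose size does not depend on the block length $n$.
- They are tight in the moderate deviation regime. Under a stronger assumption, they are also tight in the large deviation regime up to the critical rate.

### B. Main contribution for finite-length analysis

The converse is the difficult half. Its proof in [1] tilts the source, applies the monotonicity of the Rényi divergence, and uses an information-spectrum converse for the tilted source. It then applies a Chernoff bound and chooses a threshold that balances two terms.

We replace this chain by Lemma 5, whose proof is one identity and two uses of Hölder's inequality. No terms have to be balanced, so the factor 2 in the bounds of [1] disappears. The two assumptions of [1] are handled by a single theorem.

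### C. Main contribution for channel coding

Lemma 5 uses only one counting property of a code. Channel codes have this property too, so they need no separate converse argument.

### D. Asymptotic optimality

The large deviation analysis in [1] uses the strict concavity of three families of Rényi entropies. This is proved there through the equality cases of Hölder's inequality and results on exponential families of transition matrices. We need only that a tangent line differs from an analytic concave function, which we check at the origin.

Table I lists the results, with the numbering of the arXiv version of [1]. We use no result of [1].

**Table I. Results of [1] and where they are proved here.**

| Result | Source coding in [1] | Channel coding in [1] | Here |
|---|---|---|---|
| Single-shot converse | Thm. 5 | Thm. 16 | Lemmas 5, 6 |
| Finite-length, direct | Thms. 6, 7, 9 | Thms. 17, 19, 21 | Thms. 1, 6 |
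| Finite-length, converse | Thms. 8, 10 | Thms. 18, 20 | Thms. 2, 6 |
| Second order | Thm. 11 | Thm. 22 | Thms. 3, 6 |
| Moderate deviation | Thm. 12 | Thm. 23 | Thms. 4, 6 |
| Large deviation | Thms. 13, 14 | Thms. 24–26 | Thms. 5, 6 |

We correct two evident misprints of [1]. Its Theorem 11 omits the logarithms and the factor $\Phi^{-1}(1-\varepsilon)$, and the first term of its Theorem 23 has the wrong sign in front of $n^{1-t}\delta$.

### E. Related works

The information measures, the choice of reference distributions and the eigenvector estimate of Lemma 1 are taken from [1]. The companion paper [2] derives a converse of the same form, with the factor 2, for hypothesis testing. It also contains the proof of the central limit theorem that we follow. Joint source-channel coding is treated in [3].

Splitting a moment and applying Hölder's inequality is the idea of Paley and Zygmund [4]; see [5] for its use in tail bounds. Each of our two Hölder steps is known separately. One is Arimoto's strong converse [6], [7] for a tilted distribution. The other is the Rényi change of measure used in [1] and [8]. Hölder converses also appear in guessing and task encoding [9], [10]. Our contribution is to apply both steps directly to one sum, and to derive the results in Table I from it.

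The achievability arguments are the classical ones of Gallager [11] and Arikan [9]. They are included for completeness, as are the information-spectrum bounds [12] and syndrome decoding [13].

### F. Organization and notations

Section II introduces the information measures. Sections III and IV treat source and channel coding. The Appendix compares our constants with those of [1].

Alphabets are finite, logarithms are natural, and $\Phi$ is the standard Gaussian distribution function. A term containing a power of a zero probability is defined to be zero, whatever the exponent.

## II. Information Measures

### A. Information measures for the single-shot setting

Let $P$ be a distribution on $\mathcal X\times\mathcal Y$ with marginal $P_Y$. A *reference* is a non-negative function $Q$ on $\mathcal Y$ that is positive on the support of $P_Y$ and satisfies $\sum_yQ(y)\le1$. Define

$$Z(\theta):=\sum_{x,y}P(x,y)^{1+\theta}Q(y)^{-\theta}\qquad(\theta\in\mathbb R),\tag{1}$$

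$$g_\theta(y):=\Big[\sum_xP(x,y)^{1+\theta}\Big]^{\frac1{1+\theta}},\qquad S(\theta):=\sum_yg_\theta(y)\qquad(\theta>-1).\tag{2}$$

Thus $-\frac1\theta\log Z(\theta)$ is the conditional Rényi entropy relative to $Q$, and $-\frac{1+\theta}\theta\log S(\theta)$ is Arimoto's conditional Rényi entropy.

We use Hölder's inequality in the form $\sum a_i^\alpha b_i^{1-\alpha}\le(\sum a_i)^\alpha(\sum b_i)^{1-\alpha}$, where $a_i,b_i\ge0$ and $0\le\alpha\le1$. It shows that $\log Z$ is convex, and that

$$Z(\theta)=\sum_yg_\theta(y)^{1+\theta}Q(y)^{-\theta}\le S(\theta)^{1+\theta}\qquad(-1<\theta\le0).\tag{3}$$

### B. Information measures for a transition matrix

We recall the Perron–Frobenius theorem [14, Ch. 8]. The spectral radius $\lambda>0$ of an irreducible non-negative matrix $T(z|z')$ is an algebraically simple eigenvalue. It is the only eigenvalue that has a positive left eigenvector:

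$$\sum_zv(z)T(z|z')=\lambda v(z').$$

We normalize $v$ by $\min v=1$. Suppose that the entries of $T$ depend analytically on parameters, with fixed support. Then $\lambda$ is analytic and $v$ is continuous in them, by the implicit function theorem.

For a non-negative vector $w\ne0$, the *constants of $(T,w)$* are

$$\underline\delta:=-\log\langle v|w\rangle,\qquad\overline\delta:=\underline\delta+\log\max v,$$

where $\langle v|w\rangle:=\sum_zv(z)w(z)$.

Fix an irreducible transition matrix $W(x,y|x',y')$ and an arbitrary initial distribution $P_1$. Aperiodicity is not needed. The two assumptions of [1] concern the sum

$$W_\eta(y|y'):=\sum_xW(x,y|x',y')^{1+\eta}.$$

**Assumption 1 (Non-Hidden).** This sum is independent of $x'$ for $\eta=0$.

**Assumption 2 (Strongly Non-Hidden).** This sum is independent of $x'$ for every $\eta>-1$.

Accordingly, we call $\eta=0$ *admissible* under Assumption 1, and every $\eta>-1$ admissible under Assumption 2. Assumption 1 always holds when $\mathcal Y$ is a singleton. For admissible $\eta$, put

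$$K_\eta(y|y'):=W_\eta(y|y')^{\frac1{1+\eta}},\qquad u_\eta(y):=\Big[\sum_xP_1(x,y)^{1+\eta}\Big]^{\frac1{1+\eta}}.$$

The matrix $K_\eta$ is irreducible because $W$ is. Let $\kappa_\eta$ be its spectral radius, and let $\underline\xi(\eta),\overline\xi(\eta)$ be the constants of $(K_\eta,u_\eta)$. For real $\theta$, put

$$\begin{aligned}T_{\theta,\eta}(x,y|x',y')&:=W(x,y|x',y')^{1+\theta}\,\big[K_\eta(y|y')/\kappa_\eta\big]^{-\theta},\\ w_{\theta,\eta}(x,y)&:=P_1(x,y)^{1+\theta}\,\big[e^{\underline\xi(\eta)}u_\eta(y)\big]^{-\theta}.\end{aligned}$$

The matrix $T_{\theta,\eta}$ has the same support as $W$. Let $\lambda_{\theta,\eta}$ be its spectral radius, and let $\underline\delta_\eta(\theta),\overline\delta_\eta(\theta)$ be the constants of $(T_{\theta,\eta},w_{\theta,\eta})$. Define

$$U_\eta(\theta):=-\log\lambda_{\theta,\eta},\qquad U^\uparrow(\theta):=-(1+\theta)\log\kappa_\theta,$$

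the latter under Assumption 2. In the notation of [1] (see the Appendix),

$$U_0(\theta)=\theta H^{\downarrow,W}_{1+\theta}(X|Y),\quad U^\uparrow(\theta)=\theta H^{\uparrow,W}_{1+\theta}(X|Y),\quad U_\eta(\theta)=\theta H^W_{1+\theta,1+\eta}(X|Y).$$

The conditional entropy and the variance of $W$ are $H:=U_0'(0)$ and $V:=-U_0''(0)$.

### C. Information measures for a Markov chain

One estimate covers all the sums that we need.

**Lemma 1.** For $(T,w)$ as above and $n\ge1$, the sum $\Sigma:=\sum_{z^n}w(z_1)\prod_{i=2}^nT(z_i|z_{i-1})$ satisfies

$$\underline\delta\le-\log\Sigma+(n-1)\log\lambda\le\overline\delta.$$

*Proof.* Multiply each term by $v(z_n)$ and sum over $z_n,\dots,z_1$ in turn. The result is $\lambda^{n-1}\langle v|w\rangle$, and it lies between $\Sigma$ and $\Sigma\max v$. ∎

Now let $P$ be the law of the chain $(X^n,Y^n)$, and write $S_n$ for $S$. For admissible $\eta$, put $Q_\eta:=e^{\underline\xi(\eta)}\kappa_\eta^{-(n-1)}g_\eta$, and write $Z_{n,\eta}$ for (1) with $Q=Q_\eta$.

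**Lemma 2.** The function $Q_\eta$ is a reference, $Q_0=P_{Y^n}$, and

$$\underline\xi(\eta)\le-\log S_n(\eta)+(n-1)\log\kappa_\eta\le\overline\xi(\eta),\tag{4}$$

$$\underline\delta_\eta(\theta)\le-\log Z_{n,\eta}(\theta)-(n-1)U_\eta(\theta)\le\overline\delta_\eta(\theta)\qquad(\theta\in\mathbb R).\tag{5}$$

*Proof.* Summing over $x_n,\dots,x_1$ in (2) gives $g_\eta(y^n)=u_\eta(y_1)\prod_{i=2}^nK_\eta(y_i|y_{i-1})$. Hence (4) and (5) are Lemma 1 for $(K_\eta,u_\eta)$ and for $(T_{\theta,\eta},w_{\theta,\eta})$. The left inequality of (4) says that $\sum Q_\eta\le1$. Since $K_0$ is stochastic, we have $\kappa_0=1$ and $\underline\xi(0)=0$, so $Q_0=g_0=P_{Y^n}$. ∎

The following properties are used for the asymptotics and for the comparison with [1].

**Lemma 3.**

(a) $U_\eta$ is analytic and concave on $\mathbb R$, and $U_\eta(0)=0$. The constants $\underline\delta_0(\theta)$ and $\overline\delta_0(\theta)$ tend to $0$ as $\theta\to0$.

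(b) Under Assumption 2, $U^\uparrow$ is analytic, $(U^\uparrow)'(0)=H$, and

$$U^\uparrow(\theta)=U_\theta(\theta)=\min_{\eta>-1}U_\eta(\theta)\qquad(-1<\theta\le0).\tag{6}$$

In particular, $U^\uparrow$ is concave on $(-1,0]$.

*Proof.* The analyticity statements follow from the Perron–Frobenius theorem. By (5), $U_\eta$ is the limit of the concave functions $-\frac1n\log Z_{n,\eta}$. At $\theta=0$ we have $T=W$, $v\equiv1$ and $w=P_1$, which gives the rest of (a).

For (b), we have $Z_{n,\eta}(\theta)\le S_n(\theta)^{1+\theta}$ by (3), and

$$Z_{n,\theta}(\theta)=\big[e^{\underline\xi(\theta)}\kappa_\theta^{-(n-1)}\big]^{-\theta}S_n(\theta)$$

by definition. Applying $-\frac1n\log$ and letting $n\to\infty$ gives (6), by (4) and (5). Finally, differentiate $U_\theta(\theta)$ at $0$. The subscript contributes nothing, because $U_\eta(0)=0$ for all $\eta$. So the derivative is $U_0'(0)=H$. ∎

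## III. Source Coding with Full Side-Information

### A. Problem formulation

A code consists of an encoder $\mathsf e:\mathcal X\to\{1,\dots,M\}$ and a decoder $\mathsf d$ that estimates $X$ from $(\mathsf e(X),Y)$. Let $\mathrm P_{\rm s}(M)$ be the least error probability.

A random encoder $h$ is *two-universal* if $\Pr\{h(x)=h(x')\}\le1/M$ whenever $x\ne x'$. Let $\bar{\mathrm P}_{\rm s}(M)$ be the supremum, over such $h$, of the expected error under optimal decoding. Clearly $\mathrm P_{\rm s}\le\bar{\mathrm P}_{\rm s}$. For the chain of length $n$ we add a superscript $(n)$.

### B. Single-shot bounds

We begin with the known achievability bounds.

**Lemma 4 (Direct).**

(a) For $-1\le\theta\le0$ and $Q=P_Y$, we have $\bar{\mathrm P}_{\rm s}(M)\le M^\theta Z(\theta)$.

(b) For $-\frac12\le\theta\le0$, we have $\bar{\mathrm P}_{\rm s}(M)\le M^{\frac\theta{1+\theta}}S(\theta)$.

(c) If $\mathcal Y$ is a singleton, then $\mathrm P_{\rm s}(M)\le M^{\frac\theta{1+\theta}}S(\theta)$ for $-1<\theta\le0$.

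*Proof.* For each $y$, list $\mathcal X$ in decreasing order of $P(\cdot,y)$, and let $G(x,y)$ be the position of $x$. Decode to the first element of the list that has the received hash value. An error requires a collision with one of the $G-1$ earlier elements. Hence

$$\bar{\mathrm P}_{\rm s}(M)\le\mathsf E\min\{1,G/M\}\le M^{-r}\,\mathsf E\,G^r\qquad(0\le r\le1).\tag{7}$$

Each of the first $G(x,y)$ elements is at least as probable as $x$, so

$$G(x,y)\le\big[g_\eta(y)/P(x,y)\big]^{1+\eta}\qquad(\eta>-1).\tag{8}$$

Taking $\eta=0$ and $r=-\theta$ gives (a). Taking $\eta=\theta$ and $r=-\theta/(1+\theta)$ gives $\mathsf EG^r\le\sum P^{1+\theta}g_\theta^{-\theta}=S(\theta)$, and hence (b). For (c), encode the first $M$ elements of the list. The error is $\Pr\{G>M\}$, which is at most $M^{-r}\mathsf EG^r$ for every $r\ge0$. ∎

For the converse, call $c:\mathcal X\times\mathcal Y\to[0,1]$ an *$L$-test* if $\sum_xc(x,y)\le L$ for every $y$. Its *error* is $\varepsilon:=\sum P\,(1-c)$.

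For each $y$, a decoder has at most $M$ possible outputs. The indicator of correct decoding is therefore an $M$-test, and its error is that of the code. The next lemma is the key step.

**Lemma 5 (Converse).** Let $Q$ be a reference, let $s>0$ and $0<\alpha\le1$, and let $\theta,\tau$ be real numbers with $1+\tau=\alpha(1+\theta)$. The error $\varepsilon$ of every $L$-test satisfies

$$Z(\tau)\le L^{1-\alpha}Z(\theta)^\alpha+\varepsilon^{\frac s{1+s}}\,Z\big((1+s)\tau\big)^{\frac1{1+s}}.\tag{9}$$

*Proof.* On the support of $P$,

$$\begin{aligned}P^{1+\tau}Q^{-\tau}={}&c\cdot Q^{1-\alpha}\big(P^{1+\theta}Q^{-\theta}\big)^\alpha\\&+(1-c)\cdot P^{\frac s{1+s}}\big(P^{1+(1+s)\tau}Q^{-(1+s)\tau}\big)^{\frac1{1+s}},\end{aligned}$$

because the factors multiplying $c$ and $1-c$ both equal the left side. Sum over $(x,y)$ and apply Hölder's inequality to each term. Since $0\le c\le1$, this gives

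$$Z(\tau)\le\Big(\sum cQ\Big)^{1-\alpha}Z(\theta)^\alpha+\Big(\sum(1-c)P\Big)^{\frac s{1+s}}Z\big((1+s)\tau\big)^{\frac1{1+s}}.$$

Finally, $\sum cQ\le L$ and $\sum(1-c)P=\varepsilon$. ∎

**Remark 1.** Put $\alpha=1/(1+\vartheta)$ and solve (9) for $\varepsilon$. The result is [1, Theorem 5] with its factor 2 replaced by 1. No smaller factor is possible: equality holds in (9) when $\mathcal Y$ is a singleton, $Q=1$, $P$ is uniform on $L$ points, and $c$ is their indicator.

### C. Finite-length bounds for a Markov source

Substituting Lemma 2 into Lemma 4 yields the achievability bounds.

**Theorem 1 (Direct).** Let $n\ge1$ and $R:=\frac1n\log M$.

(a) Under Assumption 1, for $-1\le\theta\le0$,

$$-\log\bar{\mathrm P}^{(n)}_{\rm s}(M)\ge-\theta nR+(n-1)U_0(\theta)+\underline\delta_0(\theta).$$

(b) Under Assumption 2, for $-\frac12\le\theta\le0$,

$$-\log\bar{\mathrm P}^{(n)}_{\rm s}(M)\ge\frac{-\theta nR+(n-1)U^\uparrow(\theta)}{1+\theta}+\underline\xi(\theta).$$

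(c) If $\mathcal Y$ is a singleton, then for $-1<\theta\le0$,

$$-\log\mathrm P^{(n)}_{\rm s}(M)\ge\frac{-\theta nR+(n-1)U_0(\theta)+\underline\delta_0(\theta)}{1+\theta}.$$

For $\theta\ge-\frac12$, the same bound holds for $\bar{\mathrm P}^{(n)}_{\rm s}(M)$.

*Proof.* Use (5) for (a) and (4) for (b). For (c), use (5) and the identity $S_n(\theta)=Z_{n,0}(\theta)^{1/(1+\theta)}$, which holds for singleton $\mathcal Y$. ∎

Substituting Lemma 2 into Lemma 5 yields the converse under both assumptions at once.

**Theorem 2 (Converse).** Let $\eta$ be admissible, and write $U,\underline\delta,\overline\delta$ for $U_\eta,\underline\delta_\eta,\overline\delta_\eta$. Let $n\ge1$, $s>0$, $-1<\tau<\theta$ and $R:=\frac1n\log L$. Put

$$\alpha:=\frac{1+\tau}{1+\theta},\qquad a:=\frac{R+U(\theta)}{1+\theta},$$

$$\begin{aligned}A_n&:=(n-1)\big[(1+s)U(\tau)-U((1+s)\tau)\big]+(1+s)\overline\delta(\tau)-\underline\delta((1+s)\tau),\\B_n&:=(n-1)\big[U(\tau)-U(\theta)+(\theta-\tau)a\big]+(1-\alpha)R-\alpha\underline\delta(\theta)+\overline\delta(\tau).\end{aligned}$$

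If $B_n<0$, then the error $\varepsilon$ of every $L$-test for $(X^n,Y^n)$ satisfies

$$-\log\varepsilon\le\frac{A_n-(1+s)\log\big(1-e^{B_n}\big)}s.\tag{10}$$

In particular, (10) holds for $\varepsilon=\mathrm P^{(n)}_{\rm s}(M)$ with $L=M$.

*Proof.* Take $Q=Q_\eta$ in (9), divide by $Z_{n,\eta}(\tau)$, and bound each $Z$ by (5). Since $(1-\alpha)R-\alpha U(\theta)=(\theta-\tau)a-U(\theta)$, we obtain

$$1\le e^{B_n}+\varepsilon^{\frac s{1+s}}e^{\frac{A_n}{1+s}}.$$

This is (10). ∎

**Remark 2.** Let $F=U_0$ under Assumption 1, or $F=U^\uparrow$ under Assumption 2. The quantities $\theta(a(R))$ and $a(R)$ of [1] are defined as the solution $(\theta_*,a_*)$ of

$$F'(\theta_*)=a_*,\qquad(1+\theta_*)a_*-F(\theta_*)=R.\tag{11}$$

In Theorem 2, take $\theta=\theta_*$, with $\eta=0$ in the first case and $\eta=\theta_*$ in the second. Then $U(\theta_*)=F(\theta_*)$, so $a=a_*$. Weakening $e^{B_n}$ to $2e^{B_n}$ and optimizing over $s$ and $\tau$ gives Theorems 8 and 10 of [1]. In the second case, our constants are at least as good as theirs (see the Appendix).

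### D. Second order

Let $M(n,\varepsilon)$ and $\bar M(n,\varepsilon)$ be the least $M$ for which $\mathrm P^{(n)}_{\rm s}(M)$ and $\bar{\mathrm P}^{(n)}_{\rm s}(M)$, respectively, are at most $\varepsilon$.

**Theorem 3.** Under Assumption 1, for $0<\varepsilon<1$, both $\log M(n,\varepsilon)$ and $\log\bar M(n,\varepsilon)$ equal

$$nH+\sqrt{nV}\,\Phi^{-1}(1-\varepsilon)+o(\sqrt n).$$

*Proof.* Let $J:=-\log P_{X^n|Y^n}(X^n|Y^n)$, so that $\mathsf Ee^{-\theta J}=Z_{n,0}(\theta)$. By (5) with $\theta=\beta/\sqrt n$ and Lemma 3(a),

$$\log\mathsf Ee^{-\beta(J-nH)/\sqrt n}\to V\beta^2/2\qquad(\beta\in\mathbb R).$$

Pointwise convergence of moment generating functions on $\mathbb R$ to that of a distribution implies convergence in distribution [15]. Hence $(J-nH)/\sqrt n$ converges to a centered Gaussian of variance $V$.

By (8) we have $G\le e^J$, so (7) gives

$$\bar{\mathrm P}^{(n)}_{\rm s}(M)\le\Pr\{J>\log M-\gamma\}+e^{-\gamma}.$$

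On the event $\{J>\log L+\gamma\}$ we have $P\le e^{-\gamma}P_{Y^n}/L$. For an $L$-test $c$, the sum of $cP$ over this event is thus at most $e^{-\gamma}$. So the error of $c$ is at least

$$\Pr\{J>\log L+\gamma\}-e^{-\gamma}.$$

Take $\gamma=n^{1/4}$ and $L=e^{nH+b\sqrt n}$, and let $n$ be large. If $b>\sqrt V\Phi^{-1}(1-\varepsilon)$, the first bound is below $\varepsilon$ for $M=\lceil L\rceil$. If $b<\sqrt V\Phi^{-1}(1-\varepsilon)$, the second bound exceeds $\varepsilon$, and it applies to every code with $M\le L$. ∎

### E. Moderate deviation

Theorems 1(a) and 2 meet when the rate approaches $H$ slowly.

**Theorem 4.** Suppose that Assumption 1 holds. Let $0<\Delta_n\to0$, $n\Delta_n^2\to\infty$ and $\log M_n=n(H+\Delta_n)+O(1)$. Then

$$\lim_{n\to\infty}\frac{-\log\mathrm P^{(n)}_{\rm s}(M_n)}{n\Delta_n^2}=\lim_{n\to\infty}\frac{-\log\bar{\mathrm P}^{(n)}_{\rm s}(M_n)}{n\Delta_n^2}=\frac1{2V},$$

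where $1/0=\infty$.

*Proof.* Near $0$ we have $U_0(\theta)=H\theta-V\theta^2/2+O(\theta^3)$, and the constants are bounded. Theorem 1(a) with $\theta=-\beta\Delta_n$ shows that both lower limits are at least $\beta-V\beta^2/2$ for every $\beta>0$. The supremum over $\beta$ is $1/(2V)$, which also settles the case $V=0$.

For $V>0$, fix $s>0$ and use Theorem 2 with $\eta=0$, $\theta=-\Delta_n/V$ and $\tau=(1+s)\theta$. Then $a=H+\Delta_n+o(\Delta_n)$, and

$$A_n=n\Delta_n^2\Big(\frac{s(1+s)^3}{2V}+o(1)\Big),\qquad B_n=-n\Delta_n^2\Big(\frac{s^2}{2V}+o(1)\Big).$$

Since $B_n\to-\infty$, both upper limits are at most $(1+s)^3/(2V)$. Let $s\to0$. ∎

### F. Large deviation

Let $F$ be either of the two functions in Remark 2, and put

$$f(\theta):=\frac{F(\theta)-\theta R}{1+\theta},\qquad H_0:=-\lim_{\theta\downarrow-1}F(\theta).$$

The limit exists by concavity.

**Theorem 5.** Let $R>H$ and $\log M_n=nR+O(1)$.

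(a) The quantity $\liminf-\frac1n\log\bar{\mathrm P}^{(n)}_{\rm s}(M_n)$ is at least

- $\sup_{-1\le\theta\le0}[U_0(\theta)-\theta R]$ under Assumption 1;
- $\sup_{-1/2\le\theta\le0}f(\theta)$, with $F=U^\uparrow$ under Assumption 2, or with $F=U_0$ for singleton $\mathcal Y$.

For singleton $\mathcal Y$ and $F=U_0$, we also have $\liminf-\frac1n\log\mathrm P^{(n)}_{\rm s}(M_n)\ge\sup_{-1<\theta\le0}f(\theta)$.

(b) If $R<H_0$, then (11) has a solution with $-1<\theta_*<0$ for which

$$\limsup_{n\to\infty}-\frac1n\log\mathrm P^{(n)}_{\rm s}(M_n)\le F(\theta_*)-\theta_*a_*=\sup_{-1<\theta\le0}f(\theta).$$

*Proof.* Part (a) is the limit of Theorem 1.

For (b), note that $f(0)=0$, that $f'(0)=H-R<0$, and that $f(\theta)\to-\infty$ as $\theta\downarrow-1$. So $f$ attains a positive maximum on $(-1,0]$ at some $\theta_*\in(-1,0)$. With $a_*:=F'(\theta_*)$, the equation $f'(\theta_*)=0$ is (11). It implies $f(\theta_*)=F(\theta_*)-\theta_*a_*$.

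Choose $\eta$ as in Remark 2, and let $U=U_\eta$. Either $U=F$, or $U$ touches $F$ from above at $\theta_*$ by (6). In both cases, the tangent to $U$ at $\theta_*$ is

$$\ell(\tau):=F(\theta_*)+a_*(\tau-\theta_*).$$

A concave function that meets a tangent at a second point agrees with it on an interval. If the function is analytic, it then agrees with the tangent everywhere. But $\ell(0)=f(\theta_*)>0=U(0)$. Hence $U(\tau)<\ell(\tau)$ for all $\tau\ne\theta_*$.

Now fix $s>0$ and $\tau\in(-1,\theta_*)$, and use Theorem 2 with $\theta=\theta_*$. We have $B_n=n[U(\tau)-\ell(\tau)]+O(1)\to-\infty$. The upper limit is therefore at most

$$\frac{(1+s)U(\tau)-U((1+s)\tau)}s.$$

As $\tau\uparrow\theta_*$ and then $s\downarrow0$, this tends to $U(\theta_*)-\theta_*U'(\theta_*)=f(\theta_*)$. ∎

**Remark 3.** The function $(1+\theta)^2f'(\theta)=(1+\theta)F'(\theta)-F(\theta)-R$ is non-increasing on $(-1,0]$, because $F$ is concave. If $R$ is at most the critical rate $\frac12F'(-\frac12)-F(-\frac12)$, then $f$ is non-decreasing on $(-1,-\frac12]$. The suprema of $f$ in (a) and (b) then coincide.

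## IV. Channel Coding

### A. Formulation for a conditional additive channel

Let $\mathcal X$ be a finite field. On input $b^n\in\mathcal X^n$, the channel outputs $(b^n+X^n,Y^n)$, where the noise $(X^n,Y^n)$ is the Markov chain above. Let $\mathrm P^{(n)}_{\rm c}(M)$ be the least average error of a code with $M$ messages.

Let $\bar{\mathrm P}_{\rm c}(n,k)$ be the supremum, over linear two-universal $h:\mathcal X^n\to\mathcal X^{n-k}$, of the expected error of the code $\ker h$ under optimal decoding.

### B. Single-shot bounds

Both directions reduce to Section III.

**Lemma 6.**

(a) A channel code with $M$ messages yields an $(|\mathcal X|^n/M)$-test with the same error.

(b) If $M\le|\mathcal X|^k$, then $\mathrm P^{(n)}_{\rm c}(M)\le\bar{\mathrm P}_{\rm c}(n,k)\le\bar{\mathrm P}^{(n)}_{\rm s}(|\mathcal X|^{n-k})$.

*Proof.* (a) For a code $(\mathsf e,\mathsf d)$, let

$$c(x^n,y^n):=\frac1M\,\#\{m:\mathsf d(\mathsf e(m)+x^n,y^n)=m\}.$$

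Then $\sum Pc$ is the probability of correct decoding. For fixed $y^n$, the decoding regions partition $\mathcal X^n$, and translation preserves their sizes. Hence $\sum_{x^n}c(x^n,y^n)=|\mathcal X|^n/M$.

(b) If $b^n\in\ker h$, the receiver knows $h(b^n+X^n)=h(X^n)$. It can run the source decoder and subtract the estimated noise, which proves the second inequality. For the first, a uniformly random matrix is two-universal, so some $h$ has error at most $\bar{\mathrm P}_{\rm c}(n,k)$. Its kernel has at least $|\mathcal X|^k$ words. Keep the $M$ words with the smallest errors. ∎

### C. Finite-length and asymptotic bounds for Markov noise

Put $C:=\log|\mathcal X|-H$. Let $M_{\rm c}(n,\varepsilon)$ and $k(n,\varepsilon)$ be the largest $M$ and $k$ for which $\mathrm P^{(n)}_{\rm c}(M)$ and $\bar{\mathrm P}_{\rm c}(n,k)$, respectively, are at most $\varepsilon$.

**Theorem 6.** Under the corresponding assumptions on $W$, the following hold.

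(a) The bounds on $\bar{\mathrm P}^{(n)}_{\rm s}$ in Theorem 1 hold for $\bar{\mathrm P}_{\rm c}(n,k)$, with $R=\frac{n-k}n\log|\mathcal X|$.

(b) The bound (10) holds for $\varepsilon=\mathrm P^{(n)}_{\rm c}(M)$, with $R=\log|\mathcal X|-\frac1n\log M$.

(c) Theorem 4, Theorem 5(b), and the bounds on $\bar{\mathrm P}^{(n)}_{\rm s}$ in Theorem 5(a) hold for $\mathrm P^{(n)}_{\rm c}$ and $\bar{\mathrm P}_{\rm c}$. Here the source coding size $M_n$ is replaced by $|\mathcal X|^n/M_n$ and by $|\mathcal X|^{n-k_n}$, respectively.

(d) Both $\log M_{\rm c}(n,\varepsilon)$ and $k(n,\varepsilon)\log|\mathcal X|$ equal $nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+o(\sqrt n)$.

*Proof.* Parts (a) and (b) follow from Lemma 6. The proofs of the statements transferred in (c) and (d) use only upper bounds on $\bar{\mathrm P}_{\rm s}$ and lower bounds on the error of a test. Lemma 6 carries over both. Rounding $M$ up to a power of $|\mathcal X|$ changes its logarithm by $O(1)$, which those proofs allow. If $C=0$, part (d) follows from its converse half alone, since $M\ge1$ then forces $V=0$. ∎

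## V. Discussion and Conclusion

We have derived the finite-length bounds of [1] from three elementary estimates: the rank bound (8), the split Hölder inequality (9), and Lemma 1. Their asymptotic optimality then needs only calculus. The reduction of regular channels to conditional additive channels in [1] is independent of these proofs and can be combined with Theorem 6 unchanged.

The Markov structure enters only through Lemma 2. Hence Lemma 5 gives a computable converse for any source whose sums $Z(\theta)$ can be estimated from both sides.

## Appendix: Comparison of the Constants

For $\eta=0$, we have $T_{\theta,0}=W^{1+\theta}W_0^{-\theta}$ and $w_{\theta,0}=P_1^{1+\theta}P_{Y_1}^{-\theta}$. These are the matrix and the vector used in [1]. So $U_0$, $\underline\delta_0$ and $\overline\delta_0$ agree with the definitions there. The same holds for $U^\uparrow$, $\underline\xi$ and $\overline\xi$.

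Under Assumption 2, [1] uses the matrix $N(y|y'):=W_\theta(y|y')K_\eta(y|y')^{-\theta}$. It is well defined for all real $\theta$, because the independence of $W_\theta$ from $x'$ extends by analyticity. Let $\nu$ be its spectral radius and $v$ its normalized left eigenvector, and put $\tilde w(y):=u_\eta(y)^{-\theta}\sum_xP_1(x,y)^{1+\theta}$. The definitions of [1] read

$$\begin{aligned}\theta H^W_{1+\theta,1+\eta}(X|Y)&=-\log\nu-\theta\log\kappa_\eta,\\ \underline\zeta(\theta,\eta)&=-\log\langle v|\tilde w\rangle+\min\{\theta\underline\xi(\eta),\theta\overline\xi(\eta)\},\\ \overline\zeta(\theta,\eta)&=-\log\langle v|\tilde w\rangle+\log\max v+\max\{\theta\underline\xi(\eta),\theta\overline\xi(\eta)\}.\end{aligned}$$

Summing over $x$ shows that $(x,y)\mapsto v(y)$ is a positive left eigenvector of $T_{\theta,\eta}$, with eigenvalue $\nu\kappa_\eta^\theta$. Therefore $U_\eta(\theta)=\theta H^W_{1+\theta,1+\eta}(X|Y)$ and $\underline\delta_\eta(\theta)=-\log\langle v|\tilde w\rangle+\theta\underline\xi(\eta)$. It follows that

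$$\underline\zeta(\theta,\eta)\le\underline\delta_\eta(\theta)\le\overline\delta_\eta(\theta)\le\overline\zeta(\theta,\eta).$$

Replacing our constants by those of [1] can only increase $A_n$ and $B_n$, and hence the right side of (10).
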